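\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Upper bounds for the chromatic number of lattices]{Coloring the Voronoi tessellation of lattices with fewer than $2^n$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The chromatic number of an $n$-dimensional lattice is at most $2^n$,
  and for a random lattice it is known to grow exponentially. We show
  that the base of this growth is strictly less than two: With high
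  probability, $1.8764^n$ colors suffice for a random lattice.

  The colorings come from a rotation which need not preserve the
  lattice. They give an exponential saving for every lattice in which
  no ball around the origin contains many more points than its volume
  predicts.

  For arbitrary lattices we prove the bound $O(2^n/n)$, using a
  sum-difference inequality of Katz and Tao.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $\Lambda$ be a lattice of full rank in $\R^n$, and let
$V(\Lambda)$ be its Voronoi cell, the set of points for which the
origin is a nearest lattice point. Write $\Vor(\Lambda)$ for the set
of \emph{strict Voronoi vectors}, those $v \in \Lambda$ for which
$V(\Lambda)$ and $v + V(\Lambda)$ meet in a facet. The \emph{chromatic
number} of $\Lambda$ is
\[
\chi(\Lambda) = \chi(\Cayley(\Lambda, \Vor(\Lambda))).
\]
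It counts the colors required for the Voronoi tessellation when cells
with a common facet have to be colored differently.

This parameter was introduced by Dutour Sikiri\'c, Madore, Moustrou,
and Vallentin~\cite{DMMV}. They proved \cite[Theorem~4.4]{DMMV} that it
grows exponentially for random lattices, and that there are lattices
with $\chi(\Lambda) \geq 2^{(0.0990\ldots - o(1))n}$. In the other
direction, they showed \cite[Section~2.2]{DMMV}
\begin{equation}
\label{eq:greedy}
\chi(\Lambda) \leq \tfrac12 |\Vor(\Lambda)| + 1 \leq 2^n.
\end{equation}
Later work has dealt with fixed dimensions. Vallentin, Wei{\ss}bach,
and Zimmermann \cite{VWZ} settled dimension four, and Metzlaff
\cite{Metzlaff} gave a new proof that the spectral bound is sharp for
$\mathsf{E}_8$. To our knowledge, $2^n$ has remained the best upper
bound in large dimensions, both for all lattices and for random ones.

This paper improves the upper side of both growth questions posed in
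\cite[Section~1.2]{DMMV}. Table~\ref{table:results} lists the results.

\begin{table}[h]
\begin{tabular}{lcl}
\textit{lattices} & \textit{upper bound for $\chi$} & \\
\hline
\\[-2ex]
random, with high probability & $1.8764^n$ & Thm.~\ref{thm:random} \\
with few short vectors, $n$ large & $1.996^n$ & Cor.~\ref{cor:few} \\
all & $O(2^n/n)$ & Thm.~\ref{thm:all} \\
Eisenstein & $3^{n/2}$ & Prop.~\ref{prop:symmetry} \\
Gaussian & $2^{n/2}$ & Prop.~\ref{prop:symmetry} \\
from binary codes & $2^{\lceil n/2 \rceil + 1}$ & Prop.~\ref{prop:codes} \\[1ex]
\end{tabular}
\caption{Upper bounds for lattices of real dimension $n$.}
\label{table:results}
\end{table}

\subsection{Generic behaviour of the chromatic number}

\textit{Does a random lattice need $2^{(1-o(1))n}$ colors?}

One might expect so. Almost every lattice has $2(2^n-1)$ strict Voronoi
vectors, which is the largest possible number, and almost every lattice
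has no symmetries besides $\pm\Id$. Our main result,
Theorem~\ref{thm:random}, shows that the answer is no. With probability
tending to one,
\[
\chi(\Lambda) \leq n^8 \gamma^n, \quad \text{where} \quad
\gamma = \tfrac12 \sqrt{8 + \sqrt{37}} = 1.8763\ldots = 2^{0.9079\ldots}.
\]

The idea is as follows. A sum $u + w$ of nonzero lattice vectors with
$u \cdot w \geq 0$ is never a strict Voronoi vector. So if $\Lambda$ is
invariant under a rotation $R$ by an acute angle, the cosets of
$(\Id + R)\Lambda$ form a coloring with $\det(\Id + R) < 2^n$ colors. A
random lattice has no such symmetry. We choose a rotation anyway and
take the sums $u + w$ of lattice vectors for which $u - Rw$ lies in a
fixed ball. This is a cut-and-project set in the sense of Meyer
\cite{Meyer}. It is not independent, but for a suitable angle it
contains an independent set whose density is smaller only by a
polynomial factor. Translates of that set give the coloring. We carry
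this out in Section~\ref{sec:rotation}.

Colorings by similar sublattices appear in \cite{DMMV} for the Leech
lattice, and in work of Arman, Bondarenko, Prymak, and Radchenko
\cite{ABPR} on the chromatic number of Euclidean space. For the latter
problem, Davies \cite{Davies} recently improved the Larman--Rogers
bound exponentially by a probabilistic construction. We do not use his
result.

\subsection{Extremal behaviour of the chromatic number}

\textit{Is there an $\varepsilon > 0$ with
$\chi(\Lambda) \leq (2-\varepsilon)^n$ for all lattices of large
dimension?}

We do not settle this question, but we give three partial answers.

First, the rotation bound holds for individual lattices. By
Corollary~\ref{cor:few}, in large dimensions a lattice can only have
$\chi(\Lambda) > 1.996^n$ if some ball around the origin contains more
than $1.03^n$ times as many nonzero lattice points as its volume
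predicts.

Second, \eqref{eq:greedy} is off by an unbounded factor for every
lattice. In Section~\ref{sec:triangles} we prove
\[
\chi(\Lambda) = O\left(\frac{|\Vor(\Lambda)|}{\log |\Vor(\Lambda)|}\right)
= O\left(\frac{2^n}{n}\right).
\]
Here we count triangles with an inequality of Katz and Tao \cite{KT}
and then apply a theorem of Alon, Krivelevich, and Sudakov \cite{AKS}.

Third, the answer is yes for Gaussian and Eisenstein lattices
(Section~\ref{ssec:symmetry}) and for lattices obtained from binary
codes (Section~\ref{sec:codes}), with no condition on short vectors.

We prove no new lower bounds, and we do not claim that $\gamma$ is the
true growth rate for random lattices.

\section{Background and first observations}

\subsection{Voronoi cells, touching cells, short vectors}

The Voronoi cell is the centrally symmetric polytope
\begin{equation}
\label{eq:cell}
V(\Lambda) = \{x \in \R^n : 2 x \cdot w \leq \|w\|^2 \text{ for all } w \in \Lambda\}.
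\end{equation}
Its interior is denoted by $V(\Lambda)^\circ$. The largest norm of a
point of $V(\Lambda)$ is the \emph{covering radius}
$\mu = \mu(\Lambda)$. We use Voronoi's criterion
\cite[Chapter~21, Theorem~10]{CS}: A nonzero $v \in \Lambda$ belongs to
$\Vor(\Lambda)$ if and only if every other vector of $v + 2\Lambda$,
apart from $-v$, is strictly longer than $v$.

The cells $V(\Lambda)$ and $v + V(\Lambda)$ have a point in common
exactly when $v$ lies in
\[
T(\Lambda) = \Lambda \cap 2V(\Lambda).
\]
Let $\chi^*(\Lambda)$ be the chromatic number of
$\Cayley(\Lambda, T(\Lambda) \setminus \{0\})$, in which any two cells
that touch are adjacent. Since $\Vor(\Lambda) \subseteq T(\Lambda)$, we
have $\chi(\Lambda) \leq \chi^*(\Lambda)$. The bounds of
Section~\ref{sec:rotation} hold for this larger number.

The following facts are classical.

\begin{lemma}
\label{lem:basic}
Let $u, w \in \Lambda$.
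\begin{enumerate}
\item If $u + w \in T(\Lambda)$, then $u \cdot w \leq 0$ and
  $\|u + w\| \leq 2\mu$.
\item If $u, w \neq 0$ and $u \cdot w \geq 0$, then
  $u + w \notin \Vor(\Lambda)$.
\item If $w \in 2V(\Lambda)^\circ$, then $w = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $x = (u+w)/2$ in \eqref{eq:cell} and in the definition of
$\mu$. For (2), the vector $u - w$ is congruent to $u + w$ modulo
$2\Lambda$, differs from $\pm(u+w)$, and is not longer than $u + w$.
For (3), the point $x = w/2$ satisfies the inequality of $w$ in
\eqref{eq:cell} with equality, so it is not an interior point unless
$w = 0$.
\end{proof}

Let $B$ be the closed unit ball of $\R^n$ and let
$\omega_n = \pi^{n/2}/\Gamma(n/2+1)$ be its volume. Scaling does not
change $\chi$ or $\chi^*$. We call $\Lambda$ \emph{normalized} if
$\vol V(\Lambda) = \omega_n$. In this case $\mu \geq 1$, and $\mu^n$ is
the covering density of $\Lambda$.

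Let $N(r)$ be the number of nonzero lattice vectors of norm at most
$r$. For a normalized lattice the volume of the ball predicts
$N(r) \approx r^n$. The cells of these vectors lie in $(r + \mu)B$, so
\begin{equation}
\label{eq:crude}
N(r) \leq (r + \mu)^n,
\end{equation}
and $N(r)/r^n$ tends to $1$ as $r \to \infty$. We measure the excess of
short vectors by
\[
A(\Lambda) = \sup_{r > 0} \frac{N(r)}{r^n} \in [1, \infty).
\]

\begin{lemma}
\label{lem:sum}
Let $\Lambda$ be normalized and let
$f \colon [0,\infty) \to [0,\infty)$ be nonincreasing with bounded
support. Then,
\[
\sum_{x \in \Lambda \setminus \{0\}} f(\|x\|) \leq
\frac{A(\Lambda)}{\omega_n} \int_{\R^n} f(\|x\|) \, dx.
\]
\end{lemma}

\begin{proof}
For $t > 0$ the set $\{x : f(\|x\|) > t\}$ is empty or is an open or
closed ball around the origin. So it contains at most
$A(\Lambda)/\omega_n$ times its volume many nonzero lattice points.
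Integrate over $t$.
\end{proof}

\subsection{Colorings from symmetries}
\label{ssec:symmetry}

The next observation is the model for our construction. It is easy and
may well be folklore.

\begin{proposition}
\label{prop:symmetry}
Let $R$ be an orthogonal map with $R\Lambda = \Lambda$ and
$x \cdot Rx \geq 0$ for all $x \in \R^n$. Then,
$\chi(\Lambda) \leq \det(\Id + R)$. In particular,
$\chi(\Lambda) \leq 2^{n/2}$ for Gaussian lattices and
$\chi(\Lambda) \leq 3^{n/2}$ for Eisenstein lattices.
\end{proposition}

\begin{proof}
Since $-1$ is not an eigenvalue of $R$, the sublattice
$(\Id + R)\Lambda$ has finite index $\det(\Id + R)$. By
Lemma~\ref{lem:basic}~(2) it contains no strict Voronoi vector, so its
cosets form a proper coloring. In the two special cases take for $R$
the multiplication by $i$, respectively by $e^{i\pi/3}$.
\end{proof}

This covers the optimal colorings of $\mathsf{A}_2$, $\mathsf{D}_4$,
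$\mathsf{E}_8$, and the Leech lattice, with the values $3$, $4$, $16$,
and $4096$ found in \cite{DMMV}. For the Barnes--Wall and Coxeter--Todd
lattices it gives $\chi(\mathsf{BW}_{16}) \leq 256$ and
$\chi(\mathsf{K}_{12}) \leq 729$.

\subsection{Colorings from one large independent set}

Call $I \subseteq \Lambda$ \emph{separated} if $x - y \notin T(\Lambda)$
for all distinct $x, y \in I$. The next lemma turns a finite separated
set into a coloring. It uses the standard covering by random
translates, see for example \cite{Lovasz}.

\begin{lemma}
\label{lem:cover}
Let $\delta > 0$, and let $I \subseteq \Lambda$ be a separated set with
$|I| \geq \delta n^n$ which lies in a translate of
$n V(\Lambda)^\circ$. Then,
\[
\chi^*(\Lambda) \leq 1 + \frac{e \, n \log(n+1)}{\delta}.
\]
\end{lemma}

\begin{proof}
Put $q = n + 1$. Suppose that $x - y + qz \in T(\Lambda)$ with
$x, y \in I$ and $z \in \Lambda$. By convexity and symmetry,
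\[
qz \in 2V(\Lambda) + 2n V(\Lambda)^\circ \subseteq 2q V(\Lambda)^\circ.
\]
So $z = 0$ by Lemma~\ref{lem:basic}~(3), and then $x = y$ because $I$
is separated. Hence $I + q\Lambda$ is separated, and it consists of
exactly $|I|$ cosets of $q\Lambda$.

Translate $I + q\Lambda$ by $k$ independent uniform elements of
$\Lambda/q\Lambda$. The expected number of cosets which remain
uncovered is at most $q^n \exp(-k|I|/q^n)$. This is less than one as
soon as $k > q^n \log(q^n)/|I|$, and then $\Lambda$ is a union of $k$
separated sets. Finally, $q^n/|I| \leq e/\delta$.
\end{proof}

\section{Rotation upper bounds}
\label{sec:rotation}

The aim of this section is the following bound. We first prove it and
then choose the parameters $\theta$ and $\lambda$ in two ways.

\begin{theorem}
\label{thm:rotation}
Let $0 < \theta < \pi/2$ and $0 \leq \lambda \leq \cos\theta$. There is
a constant $C$, depending only on $\theta$ and $\lambda$, so that every
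normalized lattice $\Lambda$ of dimension $n \geq 4$ satisfies
\[
\chi^*(\Lambda) \leq C n^{5/2} (\log n) \, A(\Lambda)^2 \,
(2 + 2\cos\theta)^{n/2} \max\{1, \beta\}^{n/2},
\]
where
\[
\beta = \frac{16 \, (1 + \lambda \mu^2)^3}{27 \, ((1+\lambda)^2 - \sin^2\theta)}.
\]
\end{theorem}

\subsection{Setup}

Throughout, $\Lambda$ is normalized. Define
\[
\kappa(y) = \frac{\vol(B \cap (B + y))}{\omega_n}.
\]
This is a nonincreasing function of $\|y\|$ with integral $\omega_n$.
Every $x \in B \cap (B + y)$ satisfies
\[
\|x - y/2\|^2 = \tfrac12 (\|x\|^2 + \|x - y\|^2) - \tfrac14 \|y\|^2
\leq 1 - \tfrac14 \|y\|^2.
\]
Writing $t_+ = \max\{t, 0\}$, we get
\begin{equation}
\label{eq:kappa}
\kappa(y) \leq \left(1 - \tfrac14 \|y\|^2\right)_+^{n/2}.
\end{equation}

Consider the symmetric set
\[
F = \{(u,w) \in \Lambda^2 \setminus \{(0,0)\} : u + w \in T(\Lambda)\}.
\]
It includes the nonzero pairs with $u + w = 0$. For a linear map $R$ of
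$\R^n$ put
\[
D(R) = \sum_{(u,w) \in F} \kappa(u - Rw).
\]

\begin{proposition}
\label{prop:deletion}
If $\Id + R$ is invertible and $D(R)$ is finite, then
\[
\chi^*(\Lambda) \leq 1 + 2e \, n \log(n+1) \, |\det(\Id + R)| \, (1 + D(R)).
\]
\end{proposition}

\begin{proof}
Write $D = D(R)$ and let
\[
W = \{(u,w) \in \R^n \times \R^n : u + w \in nV(\Lambda)^\circ, \; u - Rw \in B\}.
\]
The linear map $(u,w) \mapsto (u + w, u - Rw)$ has determinant
$\pm\det(\Id + R)$, and it sends $W$ to $nV(\Lambda)^\circ \times B$.
Therefore,
\begin{equation}
\label{eq:W}
\vol W = \frac{n^n \omega_n^2}{|\det(\Id + R)|}
\quad \text{and} \quad
\vol(W \cap (W + (u,w))) \leq \kappa(u - Rw) \vol W.
\end{equation}

Choose $t$ uniformly in a fundamental domain of $\Lambda^2$, which has
volume $\omega_n^2$, and let $X = \Lambda^2 \cap (W + t)$. The expected
size of $X$ is
\[
m = \frac{\vol W}{\omega_n^2} = \frac{n^n}{|\det(\Id + R)|}.
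\]
Say that two elements of $X$ are \emph{in conflict} if their difference
lies in $F$. The expected number of ordered pairs in $X$ with a given
difference $(u,w)$ is $\vol(W \cap (W + (u,w)))/\omega_n^2$. By
\eqref{eq:W}, the expected number of unordered pairs in conflict is at
most $mD/2$.

Keep every element of $X$ independently with probability $p = 1/(1+D)$.
Then delete one element from every remaining pair in conflict. The
expected number of survivors is at least $pm - p^2 mD/2 \geq pm/2$. So
for some $t = (t_1, t_2)$ there is a set $Y \subseteq X$ without
conflicts and with $|Y| \geq pm/2$.

Let $I = \{u + w : (u,w) \in Y\}$. The sums belonging to two distinct
elements of $Y$ have a difference outside $T(\Lambda)$. In particular
they are distinct. So $I$ is separated and $|I| = |Y|$. Moreover, $I$
lies in $t_1 + t_2 + nV(\Lambda)^\circ$. Now apply
Lemma~\ref{lem:cover} with $1/\delta = 2|\det(\Id + R)|(1 + D)$.
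\end{proof}

\subsection{Averaging over rotations}

Put $c = \cos\theta$ and $s = \sin\theta$. Let $R_0$ be the block
diagonal matrix with $\lfloor n/2 \rfloor$ planar rotations by the
angle $\theta$, followed by an entry $1$ if $n$ is odd. Let
$R = Q R_0 Q^{\sf T}$, where $Q$ is a Haar random orthogonal matrix.
For every $Q$ we have
\begin{equation}
\label{eq:R}
0 < \det(\Id + R) \leq 2 (2 + 2c)^{n/2}
\quad \text{and} \quad
w \cdot Rw \geq c \|w\|^2 \; \text{ for all } w \in \R^n.
\end{equation}

\begin{lemma}
\label{lem:average}
With $A = A(\Lambda)$ and the notation of Theorem~\ref{thm:rotation},
\[
\E \, D(R) \leq 2A + O\big(n^{3/2} A^2 \beta^{n/2}\big),
\]
where the implied constant depends only on $\theta$ and $\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sum}, the pairs with $w = 0$ contribute at most
$\sum_{u \neq 0} \kappa(u) \leq A$ to $D(R)$. Since
$\kappa(-Rw) = \kappa(w)$, the same holds for the pairs with $u = 0$.
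It remains to treat the pairs with $u, w \neq 0$.

\smallskip

\emph{Step 1: One pair.} Fix $(u,w) \in F$ with $u, w \neq 0$ and put
$\sigma = \|u\|^2 + \|w\|^2$. By Lemma~\ref{lem:basic}~(1), the number
$-2u \cdot w = \sigma - \|u + w\|^2$ is nonnegative, and it is at least
$\sigma - 4\mu^2$. As $0 \leq \lambda \leq c$, it follows that
\begin{equation}
\label{eq:obtuse}
-2c \, u \cdot w \geq \lambda (\sigma - 4\mu^2).
\end{equation}

By \eqref{eq:R} we can write
\[
Rw = c' w + s' \|w\| \zeta, \quad \text{with } c' \geq c, \; 0 \leq s' \leq s,
\]
and with a unit vector $\zeta$ orthogonal to $w$. Almost surely
$s' > 0$, so that $\zeta$ is well defined. The law of $R$ is invariant
under conjugation by the orthogonal maps which fix $w$. Hence $\zeta$
is uniform on the unit sphere of $w^\perp$.

Write the projection of $u$ onto $w^\perp$ as $\rho \, \xi$, with a
unit vector $\xi \in w^\perp$ and $0 \leq \rho \leq \|u\|$. Then
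$Z = \xi \cdot \zeta$ is distributed like one coordinate of a uniform
point on the unit sphere of $\R^{n-1}$. This law does not depend on
$(u,w)$. Using $u \cdot w \leq 0$ we find
\[
u \cdot Rw = c' \, u \cdot w + s' \|w\| \rho Z
\leq c \, u \cdot w + \tfrac12 s \sigma Z_+.
\]
Together with \eqref{eq:obtuse} this gives
\[
\|u - Rw\|^2 = \sigma - 2u \cdot Rw \geq (1 + \lambda - sZ_+) \sigma - 4\lambda\mu^2.
\]
Put $a = 1 + \lambda\mu^2$ and $b = 1 + \lambda - sZ_+ > 0$. By
\eqref{eq:kappa},
\begin{equation}
\label{eq:onepair}
\E \, \kappa(u - Rw) \leq
\E \left(a - \tfrac{b}{4} (\|u\|^2 + \|w\|^2)\right)_+^{n/2}.
\end{equation}

\smallskip

\emph{Step 2: Summation.} We sum the right hand side of
\eqref{eq:onepair} over all nonzero $u, w \in \Lambda$, using one copy
of $Z$ for all pairs. For fixed $b$ the summand is nonincreasing in
$\|u\|$ and in $\|w\|$. So Lemma~\ref{lem:sum}, applied to each
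variable in turn, bounds the sum by
\begin{equation}
\label{eq:integral}
\frac{A^2}{\omega_n^2} \, \E \int_{\R^{2n}} \left(a - \tfrac{b}{4}\|x\|^2\right)_+^{n/2} dx
= A^2 \, 4^n a^{3n/2} \, \frac{\Gamma(n/2+1)^3}{\Gamma(3n/2+1)} \, \E \, b^{-n}.
\end{equation}
Here we substituted $x = 2\sqrt{a/b} \, y$ and used
\[
\int_{\R^{2n}} (1 - \|y\|^2)_+^{n/2} \, dy = \frac{\pi^n \, \Gamma(n/2+1)}{\Gamma(3n/2+1)}.
\]
By Stirling's formula, the quotient of gamma functions in
\eqref{eq:integral} is $O(n \, 27^{-n/2})$.

\smallskip

\emph{Step 3: The moment of $b$.} Put $\ell = 1 + \lambda$. The density
of $Z$ on $[-1,1]$ is $d_n (1 - z^2)^{(n-4)/2}$, with
$d_n = O(\sqrt{n})$. The identity
\[
(\ell - sz)^2 - (\ell^2 - s^2)(1 - z^2) = (s - \ell z)^2
\]
shows that for $0 \leq z \leq 1$ and $n \geq 4$,
\[
(1 - z^2)^{(n-4)/2} (\ell - sz)^{-n} \leq (\ell^2 - s^2)^{-(n-4)/2} (\ell - s)^{-4}.
\]
For $Z < 0$ we have $b^{-n} = \ell^{-n} \leq (\ell^2 - s^2)^{-n/2}$.
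Hence,
\[
\E \, b^{-n} = O\big(\sqrt{n} \, (\ell^2 - s^2)^{-n/2}\big).
\]
So \eqref{eq:integral} is $O(n^{3/2} A^2 \beta^{n/2})$, because
$\beta = 16a^3/(27(\ell^2 - s^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Since $A \geq 1$, Lemma~\ref{lem:average} provides a rotation $R$ with
\[
1 + D(R) = O\big(n^{3/2} A^2 \max\{1,\beta\}^{n/2}\big).
\]
Insert this and \eqref{eq:R} into Proposition~\ref{prop:deletion}.
\end{proof}

\subsection{First application: Lattices with few short vectors}

The choice $\lambda = 0$ removes the covering radius from the bound.

\begin{corollary}
\label{cor:few}
Every normalized lattice of dimension $n \geq 4$ satisfies
\[
\chi(\Lambda) \leq \chi^*(\Lambda) = O\big(n^{5/2} (\log n) \, A(\Lambda)^2 \gamma_0^n\big),
\quad \gamma_0 = \sqrt{2 + 8/\sqrt{27}} = 1.8813\ldots,
\]
with an absolute implied constant. In particular, if $n$ is large
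enough and $A(\Lambda) \leq 1.03^n$, then $\chi(\Lambda) \leq 1.996^n$.
\end{corollary}

\begin{proof}
Take $\lambda = 0$ and $\cos^2\theta = 16/27$ in
Theorem~\ref{thm:rotation}. Then $\beta = 1$ and
$2 + 2\cos\theta = \gamma_0^2$. For the last claim,
$1.03^2 \gamma_0 = 1.9959\ldots$
\end{proof}

\begin{remark}
\label{rmk:cube}
For $\chi^*$ some hypothesis on the lattice is necessary: The cells of
the points of $\{0,1\}^n$ touch pairwise, so
$\chi^*(\Z^n) \geq 2^n$. An exponential saving in $\chi$ for all
lattices would have to cover the small perturbations of $\Z^n$. It
would have to use which of these contacts become facets, and our
estimate does not make this distinction.
\end{remark}

\subsection{Second application: Random lattices}

A \emph{random lattice} is drawn from the Haar probability measure on
$\mathrm{SL}_n(\R)/\mathrm{SL}_n(\Z)$ and then scaled so that it is
normalized. We need two facts about it.

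Siegel's mean value theorem \cite{Siegel} gives $\E \, N(r) = r^n$ for
all $r > 0$ and $n \geq 2$.

Ordentlich, Regev, and Weiss \cite[Theorem~1.2]{ORW} proved that there
are absolute constants $c_1, \ldots, c_4 > 0$ so that for
$c_3 n^2 \leq M \leq c_4 n^3$ the covering density of a random lattice
exceeds $M$ with probability at most $c_1 e^{-c_2 M/n^2}$. Taking
$M = \min\{1, c_4\} n^3$, we see that
\begin{equation}
\label{eq:covering}
\mathbb{P}[\mu^n > n^3] = e^{-\Omega(n)}.
\end{equation}

\begin{lemma}
\label{lem:typical}
With probability $1 - O(\log n/n)$, a random lattice satisfies
$\mu^n \leq n^3$ and $A(\Lambda) \leq n^2$.
\end{lemma}

\begin{proof}
Let $n$ be large. Put $r_j = 2^{j/n}$ for the integers $j$ with
$-j_0 \leq j \leq j_1$, where $j_0 = \lceil 2\log_2 n \rceil$ and
$j_1 = \lceil n \log_2(2n) \rceil$. By Markov's inequality, each of the
$O(n \log n)$ inequalities
\[
N(r_j) \leq \tfrac12 n^2 r_j^n
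\]
fails with probability at most $2/n^2$. By this and
\eqref{eq:covering}, we may assume that all of them hold and that
$\mu^n \leq n^3$. In particular, $\mu \leq 2$.

We have $N(r_{-j_0}) \leq 1/2$, so $N(r) = 0$ for $r \leq r_{-j_0}$.
For $r_{j-1} < r \leq r_j$ we have
$N(r) \leq n^2 r_{j-1}^n \leq n^2 r^n$. For $r > r_{j_1} \geq 2n$,
inequality \eqref{eq:crude} gives
$N(r) \leq (1 + 1/n)^n r^n \leq n^2 r^n$.
\end{proof}

\begin{theorem}
\label{thm:random}
Let $\gamma = \frac12 \sqrt{8 + \sqrt{37}} = 1.8763\ldots$ With
probability $1 - O(\log n/n)$, a random $n$-dimensional lattice
satisfies
\[
\chi(\Lambda) \leq \chi^*(\Lambda) \leq n^8 \gamma^n.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rotation} with
\[
\sin^2\theta = \frac{27}{64}, \quad \cos\theta = \frac{\sqrt{37}}{8},
\quad \lambda = \frac18.
\]
Then $2 + 2\cos\theta = \gamma^2$ and
$(1+\lambda)^2 - \sin^2\theta = 27/32$, so that
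\[
\beta = \left(\frac{8 + \mu^2}{9}\right)^3 \geq 1.
\]
For a lattice as in Lemma~\ref{lem:typical} we have
$A(\Lambda)^2 \leq n^4$ and
\[
\beta^{n/2} \leq \exp\left(\frac{n(\mu^2 - 1)}{6}\right)
\leq \exp\left(\frac{n(n^{6/n} - 1)}{6}\right) = O(n).
\]
Hence, $\chi^*(\Lambda) = O(n^{15/2} (\log n) \gamma^n)$. This is at
most $n^8\gamma^n$ for large $n$.
\end{proof}

\section{Upper bounds from counting triangles}
\label{sec:triangles}

In this section $\Lambda$ is an arbitrary lattice and
$d = |\Vor(\Lambda)|$. We show that its Cayley graph is locally sparse.
We use two known results.

Katz and Tao \cite[Theorem~1.1]{KT} proved the following. Let
$X, Y$ be finite subsets of an abelian group and let
$G \subseteq X \times Y$. If each of $X$, $Y$, and
$\{x + y : (x,y) \in G\}$ has at most $d$ elements, then
\begin{equation}
\label{eq:KT}
|\{x - y : (x,y) \in G\}| \leq d^{11/6}.
\end{equation}

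Alon, Krivelevich, and Sudakov \cite{AKS} proved that a finite graph of
maximum degree $d$ in which every neighborhood spans at most $d^2/f$
edges, where $1 < f \leq d^2$, has chromatic number $O(d/\log f)$. The
implied constant is absolute.

\begin{lemma}
\label{lem:triangles}
Every neighborhood in $\Cayley(\Lambda, \Vor(\Lambda))$ spans at most
$d^{11/6}$ edges.
\end{lemma}

\begin{proof}
It suffices to consider the neighborhood of the origin. Let
\[
G = \{(x,y) \in \Vor(\Lambda)^2 : x + y \in \Vor(\Lambda)\}.
\]
We have $(x,y) \in G$ exactly when $x$ and $-y$ are adjacent neighbors
of the origin. So the number of edges in question is $|G|/2$.

Suppose that $(x,y), (x',y') \in G$ and $x - y = x' - y'$. Then the
strict Voronoi vectors $x + y$ and $x' + y'$ are congruent modulo
$2\Lambda$. By Voronoi's criterion, $x' + y' = \pm(x + y)$. Hence
$(x',y')$ equals $(x,y)$ or $(-y,-x)$. So every difference arises from
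at most two elements of $G$, and \eqref{eq:KT} gives
$|G| \leq 2d^{11/6}$.
\end{proof}

\begin{theorem}
\label{thm:all}
There is an absolute constant $C$ so that every $n$-dimensional lattice
satisfies
\[
\chi(\Lambda) \leq C \, \frac{|\Vor(\Lambda)|}{\log |\Vor(\Lambda)|}
\quad \text{and} \quad
\chi(\Lambda) \leq C \, \frac{2^n}{n}.
\]
\end{theorem}

\begin{proof}
A sum of at most three strict Voronoi vectors lies in
$6V(\Lambda) \subseteq 8V(\Lambda)^\circ$. By
Lemma~\ref{lem:basic}~(3), it belongs to $4\Lambda$ only if it is zero.
So reduction modulo $4\Lambda$ creates no loops, identifies no
generators, and creates no new triangles.

Therefore the Cayley graph of $\Lambda/4\Lambda$ with respect to the
image of $\Vor(\Lambda)$ is a finite $d$-regular graph, and by
Lemma~\ref{lem:triangles} each of its neighborhoods spans at most
$d^{11/6}$ edges. The theorem of Alon, Krivelevich, and Sudakov, with
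$f = d^{1/6}$, colors it with $O(d/\log d)$ colors. This coloring lifts
to $\Lambda$. The second bound follows from $d \leq 2(2^n - 1)$.
\end{proof}

\section{On the chromatic number of lattices from binary codes}
\label{sec:codes}

For a linear code $\mathcal{C} \subseteq \mathbb{F}_2^n$ let
\[
\Lambda_{\mathcal{C}} = \{x \in \Z^n : x \bmod 2 \in \mathcal{C}\}
\]
be the lattice given by Construction~A \cite[Chapter~5]{CS}. In general
it is neither a Gaussian nor an Eisenstein lattice, and it may have
many short vectors. We obtain an exponential saving by splitting the
coordinates into two halves.

\begin{proposition}
\label{prop:codes}
Every linear code $\mathcal{C} \subseteq \mathbb{F}_2^n$ satisfies
$\chi(\Lambda_{\mathcal{C}}) \leq 2^{\lceil n/2 \rceil + 1}$.
\end{proposition}

\begin{proof}
Call a codeword \emph{decomposable} if it is the sum of two nonzero
codewords with disjoint supports. Let
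$v \in \Vor(\Lambda_{\mathcal{C}})$. If $|v_i| \geq 2$ for some $i$,
then $u = \pm 2e_i$, with the sign of $v_i$, satisfies
$u \cdot (v - u) \geq 0$. So $v = \pm 2e_i$ by
Lemma~\ref{lem:basic}~(2). Otherwise $v \in \{0, \pm 1\}^n$, and
$v \bmod 2$ is a nonzero codeword. It is not decomposable, because
restricting $v$ to the two supports would write it as a sum of two
orthogonal nonzero lattice vectors.

Let $k = \dim \mathcal{C}$ and $h = \max\{0, k - \lceil n/2 \rceil\}$.
The codewords supported on the first $\lfloor n/2 \rfloor$ coordinates
form a space of dimension at least $h$. So do the codewords supported
on the remaining coordinates. Choose linearly independent
$a_1, \ldots, a_h$ in the first space and $b_1, \ldots, b_h$ in the
second, and let $\mathcal{D}$ be the span of
$a_1 + b_1, \ldots, a_h + b_h$. Every nonzero word of $\mathcal{D}$ is
decomposable, and
$|\mathcal{C}/\mathcal{D}| \leq 2^{\lceil n/2 \rceil}$.

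Color $x \in \Lambda_{\mathcal{C}}$ by the class of $x \bmod 2$ in
$\mathcal{C}/\mathcal{D}$ together with the parity of
$\sum_i \lfloor x_i/2 \rfloor$. Adding $\pm 2e_i$ changes the parity,
and adding any other strict Voronoi vector changes the class.
\end{proof}

\end{document}
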